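\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title{Many summands from a Seifert fibered homology sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

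\begin{abstract}
Caudell conjectured that, in a Seifert fibered space over $S^2$ with $n\geq 3$ exceptional fibers, only a regular fiber can have a surgery to a connected sum of $n$ or more lens spaces. He proved this for the Poincar\'e sphere. We prove it for every Seifert fibered homology sphere $\Sigma(a_1,\dots,a_n)$ with $a_1\cdots a_n$ squarefree, and we show that without this hypothesis it fails for every $n$. We also prove that in any fixed homology sphere, only finitely many slopes occur for surgeries having three summands with non-trivial first homology.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background.}
How many prime summands can surgery on a knot produce, and which knots produce the most? In $S^3$, the cabling conjecture \cite{GAS86} predicts that the answers are two, and cables. Howie's solution of the Scott--Wiegold problem shows that at most two summands can have non-trivial first homology \cite{How02}, and Greene confirmed the cabling conjecture for surgeries that are connected sums of lens spaces \cite{Gre15}. See \cite{Bak14,BH21} for related questions in other manifolds.

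Away from $S^3$, more summands appear. If $Y$ is Seifert fibered over $S^2$ with $n$ exceptional fibers, then surgery on a regular fiber along the fiber slope is a connected sum of $n$ lens spaces. Caudell proved that the regular fiber is the only knot in the Poincar\'e sphere $\cP=\Sigma(2,3,5)$ with a surgery to a connected sum of three or more lens spaces \cite[Theorem 1]{Cau21}, and he proposed the following generalization.

\begin{conj}[{\cite[Conjecture 5]{Cau21}}]\label{conj}
Suppose that $Y$ is Seifert fibered over $S^2$ with $n\geq3$ exceptional fibers. A knot in $Y$ having a surgery to a connected sum of at least $n$ lens spaces is a regular fiber of some Seifert fibering of $Y$.
\end{conj}

Caudell's proof uses changemaker lattices and a genus bound, both of which require $\cP$ to be an L-space. As he points out, no Seifert fibered homology sphere other than $S^3$ and $\cP$ is an L-space. We know of no other case of the conjecture in the literature.

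\subsection{Extremal surgeries.}
For a knot $K$ in a homology sphere and $r\in\mathbb Q$, let $k(K,r)$ be the number of prime summands of the surgery $K(r)$ that have non-trivial first homology. These summands are not assumed to be lens spaces.

\begin{thm}\label{main}
Let $Y=\Sigma(a_1,\dots,a_n)$ with $n\geq3$, let $a=a_1\cdots a_n$, and let $K\subset Y$ be a knot.
\begin{enumerate}
\item[(a)] For every slope $r$, we have $k(K,r)\leq n$.
\item[(b)] If $k(K,r)=n$, then $r$ is an integer and $a/|r|$ is a perfect square.
\item[(c)] If $k(K,r)=n$, $|r|=a$, and $Y\neq\cP$, then $K$ is a regular fiber of a Seifert fibering of $Y$, and $r$ is the fiber slope.
\end{enumerate}
\end{thm}

When $a$ is squarefree, (b) forces $|r|=a$. Together with Caudell's theorem for $\cP$, this gives the following.

\begin{cor}\label{cor}
Conjecture \ref{conj} holds for $\Sigma(a_1,\dots,a_n)$ whenever $a_1\cdots a_n$ is squarefree. \qed
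\end{cor}

Every square allowed by (b) occurs, so the conjecture is false in general.

\begin{thm}\label{counter}
For all $n\geq3$ and $s\geq2$, there is a knot $K$ in some $\Sigma(a_1,\dots,a_n)$ such that $K(a/s^2)$ is a connected sum of $n$ lens spaces, but $K$ is not a fiber of any Seifert fibering.
\end{thm}

For example, a cable of a cable of an exceptional fiber of $\Sigma(3,7,8)$ has a surgery to a connected sum of lens spaces of orders $2$, $3$ and $7$.

\subsection{Representations in place of changemakers.}
The first step of our argument applies to every homology sphere. Surgeries with two summands occur with unbounded slopes, by cabling. With three summands the situation is different.

\begin{thm}\label{general}
For every homology sphere $Y$ there is a positive integer $D(Y)$ with the following property. If $K\subset Y$ is any knot and $k=k(K,p/q)\geq3$, with $p/q$ in lowest terms, then
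\[
pq \text{ divides } D(Y),\qquad\text{and}\qquad \dim\Hom(\pi_1Y,\PSL(\C))\geq 2k-3 .
\]
In particular, if $Y$ is irreducible and not Haken, then $k\leq3$.
\end{thm}

To prove this, we find an $\SO(3)$ representation of the trace of the surgery that is non-trivial on every summand with non-trivial first homology. The method is Howie's equivariant degree argument \cite{How02}, sharpened so as to control conjugacy classes and signs for any number of summands. The representation spaces of Seifert fibered homology spheres are well understood \cite{FS90}, and comparing dimensions gives Theorem \ref{main}(a).

In the extremal case, an entire component of the representation space kills $K$. Apart from one case, which we treat with a finite cover, this yields a flat $\PSL(\R)$ bundle. The square of its Euler class vanishes, as in the theory of Seifert volume \cite{BG84}, and this gives (b).

For (c), we first identify the surgered manifold. We use the Gerstenhaber--Rothaus theorem in the manner of Gordon \cite{Gor81}, and signature defects in the manner of Atiyah--Bott and Milnor \cite{AB68}. A count in the Heegaard Floer mapping cone, modelled on that of Ni--Wu \cite{NW15}, then shows that $K$ is fibered and has the genus of a regular fiber. This passage from the homotopy class of a knot to its isotopy class is similar in spirit to work of Hom--Lidman \cite{HL20} and Ni \cite{Ni22} on null-homotopic knots.

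\subsection{Organization.}
Section 2 constructs the representations and proves Theorem \ref{general}. Section 3 proves parts (a) and (b) of Theorem \ref{main}, and Sections 4 and 5 prove part (c). Section 6 proves Theorem \ref{counter} and gives a weaker bound that is valid for all the manifolds in Conjecture \ref{conj}.

\subsection{Conventions.}
Manifolds are smooth and oriented, and homology spheres are integral. The exterior of $K\subset Y$ is $Y_K$. The integers $a_j\geq2$ are pairwise coprime, and $\Sigma(a_1,\dots,a_n)$ is oriented so that two regular fibers have linking number $+a$. We use two consequences of geometrization: 3-manifold groups are residually finite, and a closed 3-manifold with non-trivial finite cyclic fundamental group is a lens space \cite{AFW15}.

For coprime $x$ and $y\geq2$, the \emph{$x/y$-cable} $C$ of a knot $J$ is the curve of slope $x/y$ on $\partial\nu(J)$. By \cite[Section 7]{Gor83},
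\begin{align}
C(xy)&\cong J(x/y)\,\#\,(\text{a lens space of order }y),\label{cable1}\\
C(z/q)&\cong J\big(z/(qy^2)\big)\quad\text{if } z=xyq\pm1.\label{cable2}
\end{align}

\section{Input from $\SU(2)$ representations.}

\subsection{An equation in prescribed conjugacy classes.}
Regard $\SU(2)=S^3$ as the unit quaternions, and $S^2$ as the imaginary ones.

\begin{lem}\label{degree}
Let $w$ be a word in $x_1,\dots,x_k$ with exponent sums $e_1,\dots,e_k$, and let $\phi_1,\dots,\phi_k\in\R$. Suppose that
\begin{equation}\label{polygon}
\sum_{i}|e_i\phi_i-\pi d_i|\geq\pi\qquad\text{for all } d\in\Z^k \text{ with } \textstyle\sum_i d_i \text{ odd}.
\end{equation}
Then $w(\exp(\phi_1v_1),\dots,\exp(\phi_kv_k))=1$ for some $v\in(S^2)^k$.
\end{lem}

\begin{proof}
Suppose not. We construct a loop of maps $(S^2)^k\to S^3$ in three stages. Start with the maps
\[
v\mapsto w(\exp(t\phi_1v_1),\dots,\exp(t\phi_kv_k)),\qquad 0\leq t\leq1 .
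\]
The first of these is constant at $1$, and the last misses $1$. Next, push the last map to the constant $-1$ along the geodesics from $1$ to $-1$. Finally, return through the constant maps $\exp(\theta\bi)$, with $\theta$ decreasing from $\pi$ to $0$. The result is a map $f\colon S^1\times(S^2)^k\to S^3$ that is equivariant under conjugation by unit complex numbers.

For $\epsilon\in\{\pm1\}^k$ put $\theta(\epsilon)=\sum\epsilon_ie_i\phi_i$. By assumption $\theta(\epsilon)\notin2\pi\Z$. The loop $f(\,\cdot\,,\epsilon_1\bi,\dots,\epsilon_k\bi)$ lies in the unit complex numbers and has winding number $\nu(\epsilon)=\lfloor\theta(\epsilon)/2\pi\rfloor$.

Fix all the $S^2$ coordinates but the $i$th. We obtain a map $S^1\times S^2\to S^3$ whose degree $d_i$ does not depend on the values of the fixed coordinates. If these values are all $\pm\bi$, then the map is equivariant. It then descends to a map of orbit spaces, from an annulus to a disk, which has the same degree and takes boundary to boundary. So, with suitable orientations, $d_i$ is the change in $\nu(\epsilon)$ when $\epsilon_i$ changes from $-1$ to $+1$. This holds whatever the other signs are. Since also $\nu(-\epsilon)=-1-\nu(\epsilon)$, we obtain
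\[
\nu(\epsilon)+\tfrac12=\tfrac12\sum_i\epsilon_id_i .
\]
Hence $\sum d_i$ is odd, and $|\sum\epsilon_i(e_i\phi_i-\pi d_i)|<\pi$ for every $\epsilon$. This contradicts \eqref{polygon}.
\end{proof}

\subsection{The trace of a surgery.}\label{setup}
Let $K$ be a knot in a homology sphere $Y$ with $k=k(K,r)\geq3$. If $r=p/q$ with $q\geq2$, then by \eqref{cable1} the $p/q$-cable $C$ of $K$ satisfies $k(C,pq)=k+1$. We may therefore concentrate on integer slopes $r=N$.

Put $L=K(N)$. Absorb any homology sphere summands into one of the other summands, and write
\[
L=Z_1\#\cdots\#Z_k,\qquad H_1(Z_i)\neq0 .
\]
Since $H_1(L)$ is cyclic, $H_1(Z_i)\cong\Z/p_i$ for pairwise coprime integers $p_i\geq2$ with product $|N|$. The core $K^*\subset L$ of the surgery generates $H_1(L)$.

Let $W$ be the trace cobordism from $Y$ to $L$. A capped-off Seifert surface $S$ generates $H_2(W)$, and $S\cdot S=N$. The group
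\[
\Gamma=\pi_1W=\pi_1Y/\langle\!\langle K\rangle\!\rangle=\pi_1L/\langle\!\langle K^*\rangle\!\rangle
\]
is perfect.

Let $c=(c_1,\dots,c_k)$, where each $c_i>1$ divides $p_i$. Then $\pi_1L$ maps onto $G_c=\Z/c_1*\cdots*\Z/c_k$. Choose generators $x_i$ of the factors so that the image of $K^*$ is represented by a word $w$ with all exponent sums equal to $1$. The group $\Gamma_c=G_c/\langle\!\langle w\rangle\!\rangle$ is a quotient of $\Gamma$, and hence of $\pi_1Y$.

For $\rho\colon\Gamma_c\to\PSL(\C)$, let $\cT(\rho)$ be the set of representations of $\Gamma_c$ that send each $x_i$ to a conjugate of $\rho(x_i)$. It is a closed subvariety of $\Hom(\pi_1Y,\PSL(\C))$.

\begin{prop}\label{rep}
There is a representation $\rho\colon\Gamma_c\to\SO(3)$ such that each $\rho(x_i)$ has order $c_i$. If every $c_i$ is odd, then $\rho$ may be chosen to lift to $\SU(2)$. The dimension of $\cT(\rho)$ at $\rho$ is at least $2k-3$.
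\end{prop}

\begin{proof}
Put $\psi_i=\pi m_i/c_i$, where
\[
m_i=\begin{cases}(c_i-1)/2&\text{if $c_i$ is odd},\\ 1&\text{if } c_i=2,\\ c_i/2-1&\text{if } 4\mid c_i,\\ c_i/2-2&\text{otherwise}.\end{cases}
\]
Then $m_i$ is coprime to $c_i$, so $\exp(\psi_iv)$ has order $c_i$ in $\SO(3)$. We have $\pi/6\leq\psi_i\leq\pi/2$, and $\psi_i\geq\pi/3$ if $c_i$ is odd. At most one $c_i$ is even, so any two of the $\psi_i$ have sum at least $\pi/2$.

Take $\phi_i=\psi_i$. In \eqref{polygon} some $d_j$ is non-zero. Its term is at least $\pi/2$, and the remaining terms have sum at least $\pi/2$. Lemma \ref{degree} now provides $\rho$. If every $c_i$ is odd, instead take $\phi_i\in\{\psi_i,\pi-\psi_i\}$ so that $\exp(\phi_iv)$ has order $c_i$ in $\SU(2)$. Every term of \eqref{polygon} is then at least $\pi/3$, and we obtain a representation in $\SU(2)$.

Finally, $\cT(\rho)$ is a fiber of the word map $w$ from a product of $k$ conjugacy classes, each of complex dimension $2$, to the $3$-dimensional group $\PSL(\C)$.
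\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By cabling, we may assume that the slope is an integer $N$. The dimension bound follows from Proposition \ref{rep}. Representations of $\pi_1Y$ lift to $\SL(\C)$, and the non-trivial ones are irreducible. So if $k\geq4$, the $\SL(\C)$ character variety has positive dimension, and $Y$ is reducible or Haken \cite{CS83}.

For a closed 3-manifold $Z$ with an $\SO(3)$ representation $\rho$, let $cs(Z,\rho)\in\R/\Z$ be the Chern--Simons invariant associated with $p_1$ \cite{CS85}. It is constant along paths of representations, and it is invariant under cobordisms over which the representation extends. If $Z$ is a rational homology sphere and $\rho$ is given by a character $\chi\colon H_1(Z)\to\SO(2)$, then $cs(Z,\rho)$ is, up to sign, the self-linking number of the Euler class of $\chi$.

The real algebraic set $\Hom(\pi_1Y,\SO(3))$ has finitely many path components, so $cs(Y,\cdot)$ takes finitely many values. Let $D(Y)$ be the least common multiple of the orders of those values that have finite order. Take $\rho$ from Proposition \ref{rep} with $c_i=p_i$. Then
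\[
cs(Y,\rho)=cs(L,\rho)=\sum_i cs(Z_i,\rho).
\]
The $i$th term has order exactly $p_i$, because the linking form of $Z_i$ is non-degenerate. So the sum has order $|N|$, and $N$ divides $D(Y)$.
\end{proof}

\section{The number of summands and the slope.}

In Sections 3 and 4, and in the proof of Theorem \ref{main}, we take $Y=\Sigma(a_1,\dots,a_n)$. Let $F$ be a regular fiber, and let $h\in\pi_1Y$ be its class, which is central. Put
\[
\Delta=\pi_1Y/\langle h\rangle=\langle y_1,\dots,y_n\mid y_j^{a_j},\ y_1\cdots y_n\rangle .
\]
Write $L_0$, $W_0$, $S_0$ and $F^*$ for the objects of Section \ref{setup} associated with $a$-surgery on $F$. Then $\pi_1W_0=\Delta$, and $L_0=Z_1^0\#\cdots\#Z_n^0$ is a connected sum of lens spaces. The group $\pi_1Z_j^0$ maps isomorphically onto a conjugate of $\langle y_j\rangle$. The knot $F^*$ is a connected sum of cores of Heegaard solid tori of the $Z_j^0$.

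\subsection{Counting dimensions.}
Non-trivial elements of $\PSL(\C)$ have solvable centralizers, and $\pi_1Y$ is perfect. Hence every representation of $\pi_1Y$ in $\PSL(\C)$ kills $h$. Put
\[
R=\Hom(\pi_1Y,\PSL(\C))=\Hom(\Delta,\PSL(\C)).
\]
For $\rho\in R$, let $a_j'$ be the order of $\rho(y_j)$, and let $\cC(\rho)$ be the connected component of $R$ containing $\rho$.

\begin{lem}\label{component}
Let $\rho\in R$ be non-trivial, and choose lifts $g_j\in\SL(\C)$ of the $\rho(y_j)$ with product $1$. Then $\cC(\rho)$ is the image of
\[
\{(g_1',\dots,g_n')\mid g_j'\text{ is conjugate to }g_j,\ g_1'\cdots g_n'=1\}.
\]
It is an irreducible variety of dimension $2n'-3$, where $n'$ is the number of $j$ with $a_j'>1$.
\end{lem}

\begin{proof}
The variety $R$ is a finite union of such images. They are closed, and any two are equal or disjoint.

Choose one eigenvalue of each $g_j$. Their squares are roots of unity of pairwise coprime orders, not all equal to $1$, so their product is not $1$. This is the genericity hypothesis of Hausel, Letellier and Rodriguez-Villegas. Under it, the set of tuples is a principal $\PSL(\C)$-bundle over a smooth variety of dimension $2n'-6$ \cite{HLR11}, and that variety is connected \cite[Theorem 1.1.1]{HLR13}.
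\end{proof}

\begin{prop}\label{bound}
We have $k(K,r)\leq n$. If equality holds, then $r$ is an integer, and for every $c$ and $\rho$ as in Proposition \ref{rep}, all $a_j'>1$ and $\cC(\rho)\subset\cT(\rho)$.
\end{prop}

\begin{proof}
We may assume that $k\geq3$. For an integer slope, Proposition \ref{rep} and Lemma \ref{component} give $2k-3\leq2n'-3\leq2n-3$. If $k=n$, then the closed set $\cT(\rho)$ meets the irreducible variety $\cC(\rho)$ in a subset of full dimension, and so contains it. For a non-integer slope, cabling gives $k+1\leq n$.
\end{proof}

\subsection{A flat circle bundle.}
From now on assume that $k(K,N)=n$. Fix $c$ and $\rho$ as in Proposition \ref{rep}. A \emph{Galois conjugate} of a representation is its composition with the automorphism of $\PSL(\C)$ induced by a field automorphism of $\C$. By Proposition \ref{bound}, every Galois conjugate of a point of $\cC(\rho)$ factors through $\Gamma_c$. It sends $x_i$ and $y_j$ to elements of orders $c_i$ and $a_j'$.

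\begin{lem}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $n=3$, the image of $\rho$ is $A_5$, and $\{c_1,c_2,c_3\}=\{a_1',a_2',a_3'\}=\{2,3,5\}$.
\item[(ii)] Some Galois conjugate $\sigma$ of a point of $\cC(\rho)$ takes values in $\PSL(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct a particular tuple in the set of Lemma \ref{component}. Take $g_3',\dots,g_n'$ to be diagonal. Their product is non-central of finite order. The three traces $\tr g_1'$, $\tr g_2'$ and $\tr g_1'g_2'$ of a pair of matrices can be prescribed arbitrarily, so we can choose $g_1'$ and $g_2'$ to complete the tuple.

Since the $a_j'$ are pairwise coprime, each of $g_3',\dots,g_n'$ is a power of $g_1'g_2'$, up to sign. So the traces of the irreducible group generated by the tuple are integer polynomials in the three traces above. They are therefore integers of a totally real number field.

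An irreducible subgroup of $\SL(\C)$ with real traces is conjugate into $\SL(\R)$ or into $\SU(2)$. If (ii) fails, then all Galois conjugates of all our traces lie in $[-2,2]$. There are then only finitely many traces, so the group is finite by Burnside's theorem. Its image in $\PSL(\C)$ is non-trivial and perfect, so it is $A_5$. The $c_i$ are pairwise coprime orders of non-trivial elements of $A_5$, and so are the $a_j'$. Hence $n=3$ and both sets equal $\{2,3,5\}$. When $n=3$, the component $\cC(\rho)$ is a single conjugacy class, so (i) holds.
\end{proof}

In case (ii), $\sigma$ defines a flat circle bundle over $X=W\cup_Y-W_0$. Let $e\in H^2(X;\Z)$ be its Euler class, and put $m=\langle e,S\rangle$ and $m_0=\langle e,S_0\rangle$. The group $H^2(W)\cong\Z$ is generated by the dual of the cocore of the 2-handle, and similarly for $W_0$. Hence
\begin{equation}\label{restrict}
e|_L=\pm m\,\PD[K^*],\qquad e|_{L_0}=\pm m_0\,\PD[F^*].
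\end{equation}

\begin{lem}\label{euler}
In case (ii), we have $N>0$ and
\[
\frac{m^2}{N}=\frac{m_0^2}{a},\qquad \gcd(m,N)=\frac{N}{c_1\cdots c_n},\qquad \gcd(m_0,a)=\frac{a}{a_1'\cdots a_n'} .
\]
\end{lem}

\begin{proof}
On $Z_i$, the representation $\sigma$ is conjugate to a character of order $c_i$. So $e|_L$ has order $c_1\cdots c_n$. Likewise $e|_{L_0}$ has order $a_1'\cdots a_n'$. With \eqref{restrict}, this determines the greatest common divisors and shows that $m$ and $m_0$ are non-zero.

Consider the flat bundle over $X$ with fiber $\mathbb H^2$. Each of the $Z_i$ and $Z_j^0$ has finite holonomy, which fixes a point of $\mathbb H^2$. So we can choose a section over $\partial X$ that is flat on each punctured summand, and that depends only on the interval coordinate on each neck $S^2\times I$ of the connected sums. Extend this section smoothly over $X$, and let $\omega$ be the pullback of the area form of the fiber.

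The form $\omega$ is closed, represents a non-zero real multiple of $e$, and vanishes on $\partial X$. It is locally pulled back from a surface, so $\omega\wedge\omega=0$. Hence $e^2=0$. The intersection form of $X$ is $\langle N\rangle\oplus\langle-a\rangle$ in the basis $S,S_0$. Thus $m^2/N=m_0^2/a$, and $N>0$.
\end{proof}

\begin{prop}\label{square}
The number $a/|N|$ is a perfect square.
\end{prop}

\begin{proof}
Take $c_i=p_i$. In case (ii), $m$ is coprime to $N$ and $am^2=Nm_0^2$. So $a/N$ is an integer and the square of a rational number.

In case (i), reorder so that $(p_1,p_2,p_3)=(2,3,5)$ and $(a_1,a_2,a_3)=(2u_1,3u_2,5u_3)$. We must show that $u_1u_2u_3$ is a square. In the transitive action of $A_5$ on six points, elements of orders $2$, $3$ and $5$ have cycle types $(2,2,1,1)$, $(3,3)$ and $(5,1)$. Let $\widetilde Y$ and $\widetilde L$ be the corresponding six-fold covers. We compute $|H_1(\widetilde Y)|$ in two ways.

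The manifold $\widetilde Y$ is Seifert fibered over $S^2$, with Euler number $\pm6/a$ and multiplicities $u_1,u_1,2u_1,2u_1,u_2,u_2,u_3,5u_3$. Therefore
\begin{equation}\label{order}
|H_1(\widetilde Y)|=4u_1^3u_2u_3 .
\end{equation}

On the other hand, $\widetilde Y$ is obtained by surgery on the six lifts of $K^*$ to $\widetilde L$. So $b_1(\widetilde L)\leq6$. Write $\widetilde Z_i$ for the $p_i$-fold cyclic cover of $Z_i$. Then $\widetilde L=Q\,\#\,(\#^5S^1\times S^2)$, where $Q$ is the connected sum of $Z_3$, $\widetilde Z_3$, and two copies each of $Z_1$, $\widetilde Z_1$ and $\widetilde Z_2$.

Let $\tau$ generate the deck group of $\widetilde Z_3$. Since $H_1(Z_3)$ is the deck group, $H_1(\widetilde Z_3)$ has trivial coinvariants. It is therefore a module over the ring of integers of the fifth cyclotomic field on which $\tau-1$ is invertible. In particular it is finite. The pairing $(x,y)\mapsto \mathrm{lk}(x,(\tau-\tau^{-1})y)$ on it is non-degenerate and alternating, so its order is a square. It follows that $b_1(Q)$ is even, hence zero, and that $|H_1(Q)|$ is $5$ times a square.

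Present $\widetilde L$ as $0$-surgery on a five-component unlink in $Q$. Then
\[
|H_1(\widetilde Y)|=|H_1(Q)|\cdot\left|\det\begin{pmatrix}0&\Theta\\ \Theta^T&A\end{pmatrix}\right|,
\]
where $\Theta$ is an integer $5\times6$ matrix and $A$ is the rational linking matrix of the framed lifts of $K^*$. The sum of the lifts is the transfer of a torsion class, so $\Theta\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)^T$. The framed knot $K^*$ has rational self-linking number $\pm1/30$, so $\mathbf 1^TA\mathbf 1=\pm6/30$. Computing in a basis of $\Z^6$ that contains $\mathbf 1$, we see that the determinant is $\pm1/5$ times a square. So $|H_1(\widetilde Y)|$ is a square, and \eqref{order} completes the proof.
\end{proof}

\section{Identifying the surgered manifold.}

In this section we assume in addition that $|N|=a$ and $Y\neq\cP$. For $c_i=p_i$, case (i) of Lemma \ref{dichotomy} would give $a=30$. So case (ii) holds, and $N=a$.

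\subsection{The homotopy class of $K$.}

\begin{lem}\label{match}
For every $c$ and $\rho$ as in Proposition \ref{rep}, we have $c_1\cdots c_n=a_1'\cdots a_n'$. After reordering, $p_i=a_i$ for all $i$.
\end{lem}

\begin{proof}
The first claim is clear in case (i). In case (ii) it follows from Lemma \ref{euler}, which now gives $m=\pm m_0$.

Suppose that some $a_j$ shares prime factors with two different $p_i$. Choose every $c_i$ to be prime, including these two primes. Then $a_j'$ is divisible by both of them. Since $a_1'\cdots a_n'$ is a product of only $n$ primes, some other $a_l'$ equals $1$. This contradicts Proposition \ref{bound}. So each $a_j$ divides a single $p_i$. Both families consist of $n$ integers greater than $1$ with product $a$, so they coincide.
\end{proof}

From now on take $c_i=p_i=a_i$, and write $G=G_c$. Choose $\rho$ so that it lifts to $\SU(2)$ if $a$ is odd. By Lemma \ref{match}, $a_j'=a_j$ for all $j$. Since $Y\neq\cP$, the group $\Delta$ is a cocompact Fuchsian group. Fix a discrete faithful representation $\sigma_0\colon\Delta\to\PSL(\R)$.

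\begin{lem}\label{faithful}
The representation $\sigma_0$ is a Galois conjugate of a point of $\cC(\rho)$. Consequently the map $\pi_1Y\to\Delta$ factors through $\Gamma_c$, and it sends $x_i$ to a conjugate of a generator of $\langle y_i\rangle$.
\end{lem}

\begin{proof}
Suppose first that $a$ is odd. Whether a representation of a given group lifts to $\SL(\C)$ is unchanged along paths and under Galois conjugation. So the representation $\sigma$ of Lemma \ref{dichotomy} lifts as a representation of $\Gamma=\pi_1W$, and $m$ is even. Then $m_0=\pm m$ is even, so $\sigma$ lifts as a representation of $\Delta=\pi_1W_0$. Hence $\rho$ lifts as a representation of $\Delta$. So does $\sigma_0$, since its image is discrete and has no $2$-torsion \cite{Cul86}. Thus for both $\rho$ and $\sigma_0$, the images of the $y_j$ have lifts of orders $a_j$ whose product is $1$.

If instead some $a_l$ is even, take the lifts of order $a_j$ for $j\neq l$. Both lifts of the image of $y_l$ have order $2a_l$, and we take the one that makes the product $1$.

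In either case, the eigenvalues of the $j$th lifts for $\rho$ and for $\sigma_0$ are roots of unity of the same order, and these orders are pairwise coprime as $j$ varies. So an automorphism of $\C$ takes the first list of eigenvalues to the second. By Lemma \ref{component}, it takes $\cC(\rho)$ to $\cC(\sigma_0)$.

Hence $\sigma_0$ factors through $\Gamma_c$, and $\sigma_0(x_i)$ has order $a_i$. The last claim follows because $\sigma_0$ is faithful and every torsion element of $\Delta$ is conjugate into some $\langle y_j\rangle$.
\end{proof}

For a representation $V$ of $\Delta$, the relator $w$ gives an exact sequence
\[
V\xrightarrow{\ \partial_w\ }H_1(G;V)\longrightarrow H_1(\Gamma_c;V)\longrightarrow0 .
\]

\begin{lem}\label{inject}
If $V$ is a finite-dimensional unitary representation of $\Delta$ with no non-zero invariant vector, then $\partial_w$ is injective.
\end{lem}

\begin{proof}
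The groups $H_0(G;V)$, $H_0(\Delta;V)$ and $H_2(\Delta;V)$ vanish, and $H_1(Y;V)\cong H_1(\Delta;V)$. Euler characteristic counts give
\begin{align*}
\dim H_1(G;V)&=(n-1)\dim V-\sum_i\dim V^{x_i},\\
\dim H_1(Y;V)&=(n-2)\dim V-\sum_j\dim V^{y_j}.
\end{align*}
The two sums are equal by Lemma \ref{faithful}. Since $H_1(Y;V)$ maps onto $H_1(\Gamma_c;V)$, the rank of $\partial_w$ is at least $\dim V$.
\end{proof}

\subsection{The summands are lens spaces.}
We use the Gerstenhaber--Rothaus theorem \cite{GR62} in the following form. Let $H$ be a residually finite group and $\Phi$ a free group. If a family of elements of $H*\Phi$ has linearly independent images in $H_1(\Phi;\mathbb Q)$, then $H$ injects into the quotient of $H*\Phi$ by their normal closure. The original statement concerns finite $H$ and finite families, and this form follows at once by passing to finite subfamilies and finite quotients.

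\begin{prop}\label{lens}
Each $Z_i$ is a lens space.
\end{prop}

\begin{proof}
The kernel of $\pi_1Z_i\to\Delta$ is the commutator subgroup $B_i$ of $\pi_1Z_i$. By the Kurosh subgroup theorem, the kernel of $\pi_1L\to\Delta$ has the form $H*\Phi$. Here $H$ is a free product of infinitely many conjugates of each $B_i$, and $\Phi$ is a free group that maps isomorphically onto the kernel of $G\to\Delta$.

The kernel of $\Gamma\to\Delta$ is the quotient of $H*\Phi$ by a family of conjugates $w_g$ of $K^*$, indexed by $g\in\Delta$. Their classes in $H_1(\Phi;\C)=H_1(G;\C[\Delta])$ are the translates of a single class.

We claim that these classes are linearly independent. A linear relation among them is an element $u\in\C[\Delta]$. By Lemma \ref{inject}, $u$ acts as zero on every non-trivial irreducible representation of every finite quotient of $\Delta$. So in the group ring of each finite quotient, $u$ is a multiple of the sum of all the group elements. Since $\Delta$ is infinite and residually finite, $u=0$.

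Therefore $H$ injects into the kernel of $\Gamma\to\Delta$. That kernel is generated by $h$, so $H$ is abelian. This forces every $B_i$ to be trivial, and $\pi_1Z_i\cong\Z/a_i$.
\end{proof}

\begin{prop}\label{identify}
There is an orientation-preserving diffeomorphism $L\to L_0$ that takes $[K^*]$ to $\pm[F^*]$.
\end{prop}

\begin{proof}
We now have $\pi_1L=G$. For $V$ as in Lemma \ref{inject}, the boundary map $H_2(W,L;V)\to H_1(L;V)$ is $\partial_w$, so it is injective. Hence $H_2(L;V)\to H_2(W;V)$ is onto, and the twisted signature of $W$ vanishes. The same holds for $W_0$, and both cobordisms have ordinary signature $1$. By the Atiyah--Patodi--Singer theorem \cite{APS75}, the reduced eta invariants of $L$ and $L_0$ with coefficients in $V$ are equal.

Identify both $\pi_1Z_i$ and $\pi_1Z_i^0$ with $\langle y_i\rangle$, using conjugation in $\Delta$. The element $y_i$ acts on their oriented universal covers $S^3\subset\C^2$ with weights $(b_1,b_2)$ and $(b_3,b_4)$ modulo $a_i$. For $0<j<a_i$ put
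\[
\delta_i(j)=\cot\frac{\pi jb_1}{a_i}\cot\frac{\pi jb_2}{a_i}-\cot\frac{\pi jb_3}{a_i}\cot\frac{\pi jb_4}{a_i}.
\]

The image of $\rho$ is non-trivial, perfect, and not $A_5$, so it is dense in $\SO(3)$. We may therefore take $V$ to be the composition of $\rho$ with any non-trivial irreducible representation of $\SO(3)$. The reduced eta invariant is additive under connected sum, and for lens spaces it is given by \cite[Proposition 2.12]{APS75}. We obtain
\[
\sum_{i=1}^n\frac1{a_i}\sum_{j=1}^{a_i-1}\big(\chi(\rho(y_i^j))-\chi(1)\big)\,\delta_i(j)=0
\]
for every character $\chi$ of $\SO(3)$. The rotations $\rho(y_i^j)$ are non-trivial. They are pairwise non-conjugate, except that $j$ and $a_i-j$ give conjugate rotations, and $\delta_i(j)=\delta_i(a_i-j)$. Linear combinations of characters take arbitrary values on any finite set of conjugacy classes. Hence every $\delta_i$ vanishes.

Clearing denominators in $\delta_i=0$ gives the identity
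\[
(t^{b_1}+t^{b_2})(1+t^{b_3+b_4})=(1+t^{b_1+b_2})(t^{b_3}+t^{b_4})
\]
for all $a_i$th roots of unity $t$, and hence in $\Z[t]/(t^{a_i}-1)$. The monomial $t^{b_1}$ must appear on the right, so $b_1$ or $-b_2$ lies in $\{b_3,b_4\}$. If $a_i>2$, we cancel the common cotangent in $\delta_i(1)=0$ and find $\{b_1,b_2\}=\pm\{b_3,b_4\}$. If $a_i=2$, this equality is automatic.

So there are orientation-preserving diffeomorphisms $Z_i\to Z_i^0$ that respect the identifications with $\langle y_i\rangle$. Their connected sum matches the restrictions to $L$ and $L_0$ of the Euler class of $\sigma_0$. By Lemma \ref{euler} applied to $\sigma_0$, the integer $m=\pm m_0$ is coprime to $a$. The claim now follows from \eqref{restrict}.
\end{proof}

\section{Input from Floer homology.}

\subsection{Recognizing a Floer simple knot.}
We use coefficients in $\Z/2$. A knot $J$ in an L-space $M$ is \emph{Floer simple} if $\dim\widehat{HFK}(M,J)=|H_1(M)|$.

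\begin{prop}\label{floer}
Let $M$ be an L-space with $H_1(M)\cong\Z/N$, and let $J$ and $J_0$ be homologous knots that generate $H_1(M)$. Suppose that both have integral surgeries to the same oriented homology sphere $Y'$, with positive definite traces. If $J_0$ is Floer simple, then so is $J$. Moreover, $\widehat{HFK}(M,J)$ and $\widehat{HFK}(M,J_0)$ are supported in the same Alexander gradings, and they have dimension one in each of these.
\end{prop}

\begin{proof}
We use the mapping cone formula of Ozsv\'ath--Szab\'o \cite{OS11}, with the absolute gradings stated in \cite[Section 1.1]{HL19}. The relative spin$^c$ structures of $J$ form a sequence indexed by $l\in\Z$. Their underlying spin$^c$ structures $\fs_l$ and Alexander gradings $s_l$ satisfy
\[
\fs_{l+1}=\fs_l+\PD[J],\qquad s_{l+1}=s_l+1/N .
\]
Let $C_\fs=CFK^\infty(M,J,\fs)$, and put
\[
A_l=C_{\fs_l}\{\max(i,j-s_l)\geq0\},\qquad B_l=C_{\fs_l}\{i\geq0\}.
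\]
The map $v_l\colon A_l\to B_l$ is the projection. The map $h_l\colon A_l\to B_{l+1}$ is the projection to $C_{\fs_l}\{j\geq s_l\}$, followed by a homotopy equivalence. For large $T$, the group $HF^+(Y')$ is the homology of the cone of
\[
D=\sum_l(v_l+h_l)\colon\bigoplus_{-T\leq l\leq T}A_l\longrightarrow\bigoplus_{-T<l\leq T}B_l .
\]
The cone is graded so that $D$ has degree $-1$ and the grading of $B_l$ is shifted by $(2Ns_l-1)^2/4N-5/4$.

Since $M$ is an L-space, $H_*(B_l)$ is a tower. Its bottom degree in the cone is
\[
\beta_l=d(M,\fs_l)+\frac{(2Ns_l-1)^2}{4N}-\frac54 .
\]
The group $H_*(A_l)$ is the sum of a tower, of bottom degree $\alpha_l$, and a finite-dimensional group $R_l$. On the towers, $v_l$ and $h_l$ act as $U^{V_l}$ and $U^{H_l}$ for some integers $V_l,H_l\geq0$. Thus
\[
\beta_l=\alpha_l+2V_l-1,\qquad \beta_{l+1}=\alpha_l+2H_l-1 .
\]
Subtracting, we find
\begin{equation}\label{HV}
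H_l-V_l=s_l-s(\fs_l),\quad\text{where } s(\fs)=\tfrac12\big(d(M,\fs)-d(M,\fs+\PD[J])\big).
\end{equation}
So the pairs $(\fs_l,s_l)$ are exactly the pairs $(\fs,s)$ with $s\in s(\fs)+\Z$. In particular, we may index them so that the sequences $\fs_l$, $s_l$ and $\beta_l$ are the same for $J$ and $J_0$. We use the same $T$ for both knots.

The map $D_*$ is onto, since it is already onto when restricted to the towers. Hence $HF^+(Y')\cong\ker D_*$. Counting dimensions in all degrees up to a large even bound gives
\[
\dim HF_{\rm red}(Y')-\frac{d(Y')}2=\sum_{-T\leq l\leq T}\Big(\dim R_l-\frac{\alpha_l}2\Big)+\sum_{-T<l\leq T}\frac{\beta_l+1}2 .
\]
We have $\alpha_l=\min(\beta_l,\beta_{l+1})+1-2\min(V_l,H_l)$. Therefore
\[
\dim HF_{\rm red}(Y')-\frac{d(Y')}2=\kappa+\sum_{-T\leq l\leq T}\big(\dim R_l+\min(V_l,H_l)\big),
\]
where $\kappa$ depends only on $T$ and the $\beta_l$. For $J_0$, each $C_\fs$ has a model with a single generator over $(\Z/2)[U,U^{-1}]$, so the last sum vanishes. It therefore vanishes for $J$ as well.

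By \eqref{HV}, it follows that $v_l$ is a quasi-isomorphism when $s_l\geq s(\fs_l)$, and that $h_l$ is one when $s_l\leq s(\fs_l)$. In other words, for $s\in s(\fs)+\Z$, the complex $C_\fs\{i<0,\,j\geq s\}$ is acyclic if $s\geq s(\fs)$, and $C_\fs\{i\geq0,\,j<s\}$ is acyclic if $s\leq s(\fs)$.

Let $t$ be the top Alexander grading of $\widehat{HFK}(M,J,\fs)$. The homology of $C_\fs\{i<0,\,j\geq t-1\}$ is the non-zero group in that grading, so $t\leq s(\fs)$. Similarly, the bottom grading is at least $s(\fs)$. So $\widehat{HFK}(M,J,\fs)$ is supported in the single grading $s(\fs)$, and it is isomorphic to $\widehat{HF}(M,\fs)\cong\Z/2$. The same applies to $J_0$. Finally, the $N$ numbers $s(\fs)$ are distinct modulo $1$.
\end{proof}

\subsection{A central element of $\pi_1Y_K$.}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Propositions \ref{bound} and \ref{square}. For (c), use Proposition \ref{identify} to regard $K^*$ and $F^*$, suitably oriented, as homologous knots in the L-space $-L$. Turned upside down, $W$ and $W_0$ are positive definite traces of surgeries on these knots, and both surgeries yield $-Y$. The knot $F^*$ is a connected sum of Floer simple knots, so it is Floer simple. Thus Proposition \ref{floer} applies.

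The exterior $Y_K$ is irreducible, since otherwise $K$ would lie in a ball and $Y$ would be a summand of $L$. For a knot in a rational homology sphere with irreducible exterior, the breadth of $\widehat{HFK}$ determines the Thurston norm of the exterior. The exterior fibers if the group in the top Alexander grading has rank one. These results are due to Ni; see \cite[Theorems 2.2 and 2.3]{NW14}. So $K$ is fibered, and its genus $g$ equals that of $F$. The fiber surface of $F$ is an $a$-fold orbifold cover of the base $D^2(a_1,\dots,a_n)$ of $Y_F$. Hence
\[
1-2g=a\Big(1-n+\sum_j\frac1{a_j}\Big)=a\,\chi(G).
\]

Let $\pi=\pi_1Y_K$. Dehn filling gives a surjection $\varphi\colon\pi\to G$, which maps $[\pi,\pi]$ onto $[G,G]$. The group $[\pi,\pi]$ is free of rank $2g$. The group $[G,G]$ is free and has index $a$ in $G$, so its rank is $1-a\chi(G)=2g$. Finitely generated free groups are Hopfian, so $\varphi$ is injective on $[\pi,\pi]$.

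Let $\gamma\in\pi$ be the class of the surgery slope. For every $x\in\pi$, the commutator $[\gamma,x]$ lies in $\ker\varphi\cap[\pi,\pi]=1$. So $\gamma$ is central. By Waldhausen's theorem \cite{Wal67}, $Y_K$ is Seifert fibered. Since $\pi$ contains a non-abelian free group, its center lies in the subgroup generated by the fiber. As $\gamma$ is primitive in $\pi_1\partial Y_K$, it is the fiber slope. This slope meets the meridian of $K$ once, so the fibering extends over $Y$ with $K$ as a regular fiber.
\end{proof}

\section{Cables of cables, and other Seifert fibered spaces.}

The counterexamples are modelled on the reducible surgeries on cables of torus knots in $S^3$.

\begin{proof}[Proof of Theorem \ref{counter}]
Fix $p\geq2$ and put $a_1=ps^2$. Choose pairwise coprime $a_2,\dots,a_n\geq2$ whose product $b$ has the form
\[
b=pst+1,\qquad \gcd(s,t)=1 .
\]
For instance, by Dirichlet's theorem we can choose distinct primes with product congruent to $ps+1$ modulo $ps^2$.

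Let $E\subset\Sigma(a_1,\dots,a_n)$ be the exceptional fiber of order $a_1$. Its fiber slope is $b/a_1$, so $E(b/a_1)$ is a connected sum of $n-1$ lens spaces. Let $J$ be the $t/s$-cable of $E$, and let $K$ be the $b/p$-cable of $J$. By \eqref{cable2}, we have $J(b/p)\cong E(b/a_1)$. By \eqref{cable1}, $K(bp)$ is then a connected sum of $n$ lens spaces, and $bp=a/s^2$.

The exterior of $K$ contains two cable spaces that meet along $\partial\nu(J)$. Their fiber slopes on this torus are $st$ and $b/p$, which are distinct. Essential tori in a Seifert fibered space with boundary are isotopic to vertical ones, and a cable space has a unique Seifert fibering up to isotopy. So the exterior of $K$ is not Seifert fibered.
\end{proof}

The example in $\Sigma(3,7,8)$ has $p=s=2$ and $t=5$. We close with a bound that needs no assumption on homology.

\begin{prop}\label{all}
Suppose that a surgery on a knot in a closed 3-manifold $Y$ has $k$ prime summands with non-trivial first homology. Then $\dim\Hom(\pi_1Y,\PSL(\C))\geq2k-7$. If $Y$ is Seifert fibered over $S^2$ with $n\geq3$ exceptional fibers, then $k\leq n+2$.
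\end{prop}

\begin{proof}
The group of the surgered manifold maps onto a free product of $k$ groups of prime order. The quotient of this free product by the image $w$ of the core of the surgery is a quotient of $\pi_1Y$. Choose generators so that every exponent sum of $w$ is $0$ or $1$.

If at least three exponent sums equal $1$, apply Lemma \ref{degree} with the angles $\psi_i$ from the proof of Proposition \ref{rep}, which are now all at least $\pi/3$. This solves $w=1$ with every generator non-trivial. Otherwise, send the generators of exponent sum $1$ to the identity, and the others to non-trivial rotations about a common axis. In both cases at least $k-2$ generators are non-trivial, and the dimension count of Proposition \ref{rep} gives the first claim.

Now let $Y$ be Seifert fibered, with standard generators $h,y_1,\dots,y_n$. A representation that kills $h$ is determined by the finite-order images of $y_1,\dots,y_{n-1}$. These representations form a set of dimension at most $2n-2$. Any other representation has image in the centralizer of the image of $h$. Such centralizers are one-dimensional and vary in a family of dimension two. The centralizer and the images of $y_1,\dots,y_{n-1}$ determine the representation up to finitely many choices, so these representations form a set of dimension at most $n+1$. Hence $2k-7\leq2n-2$.
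\end{proof}

\begin{rmk}
Several questions are left open. We do not classify the knots in Theorem \ref{main} with $k(K,r)=n$ and $|r|<a$. The natural guess is that they are iterated cables like those above, but Proposition \ref{floer} requires a Floer simple model, which we do not have in that case. For $Y=\cP$, Proposition \ref{lens} is unavailable because $\Delta$ is finite, so Corollary \ref{cor} relies there on Caudell's theorem and on the hypothesis that the summands are lens spaces. When $k(K,r)<n$, our methods do not bound the number of homology sphere summands. Finally, for Seifert fibered spaces that are not homology spheres we obtain only Proposition \ref{all}.
\end{rmk}

\end{document}
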